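\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\hd}{\dim_{\mathrm H}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Bridge Points of $\SLE(\kappa)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alberts and Duminil-Copin computed the dimension of the bridge points of restriction measures, among them $\SLE(8/3)$, and asked what happens for other values of $\kappa$. We show that chordal $\SLE(\kappa)$ has bridge points if and only if $\kappa<4$. The bridge points and their heights have the same almost sure dimension, which exceeds $3/4$ for $\kappa<8/3$ and is at least $(6-\kappa)/2\kappa$ for $8/3<\kappa<4$. In particular the dimension jumps at $\kappa=4$, although it was conjectured to be continuous. Initial segments of the curve have bridge points of positive dimension for every $\kappa<6$. The restriction formula is replaced by a reflection inequality for the Brownian loop measure and by a count of record points.
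\end{abstract}

\maketitle

\section{Introduction}

The dimensions of many exceptional sets on the Schramm-Loewner Evolution are known, including its boundary points, cut points and double points (see \cite{MW} and the references there). All of these sets are preserved by conformal maps. Bridge points, at which a horizontal line separates the past of the curve from its future, are not, and the Loewner equation gives no direct access to them. They were introduced by Alberts and Duminil-Copin \cite{AD}, whose analysis rests on the restriction property and so covers a single SLE, the one with $\kappa=8/3$. In this paper we decide for every $\kappa$ whether bridge points exist, and we bound their dimension from below.

\subsection{Motivation: Bridges without Restriction}

Kesten \cite{Kes} cut self-avoiding walks into irreducible bridges along the horizontal lines that they cross only once. The continuum version is as follows.

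\begin{definition}
Let $K$ be a subset of the plane. If the line $\{\Im z=y\}$ meets $K$ in exactly one point, that point is a \textit{bridge point} and $y$ is a \textit{bridge height}. For $K\subset\overline\H$ we write $C(K)$ for the set of bridge points in $\H$ and $D(K)$ for the set of their heights.
\end{definition}

The main theorem of \cite{AD} states that for a restriction hull of exponent $\alpha$ both sets have dimension $\max(2-2\alpha,0)$. For $\SLE(8/3)$ this is $3/4$. By attaching Brownian loops to the curve, the authors deduced the lower bound $3-6/\kappa$ for $2\le\kappa\le8/3$, which is positive when $\kappa>2$. Their Question 6.7 asks about the remaining values. They observed that the dimension is zero at $\kappa=4$ and asked whether it vanishes earlier. They conjectured that $C$ and $D$ always have the same dimension, and that it is a continuous and strictly decreasing function of $\kappa$. We know of no later progress on this question.

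The difficulty is that the probability of passing through a small gap in a line is no longer a power of a conformal derivative. It also involves the mass of the Brownian loops that meet both the curve and the line. This mass grows like the logarithm of the inverse gap size, so it changes the exponent.

\subsection{Statement of Results: Existence and Dimension}

Define
\begin{equation}\label{dstar}
d_*(\kappa)=
\begin{cases}
\dfrac{14-\kappa-2\sqrt{\kappa^2-6\kappa+16}}{8}, & 0<\kappa\le 8/3,\\[3mm]
\dfrac{6-\kappa}{2\kappa}, & 8/3<\kappa<6.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $\gamma$ be an $\SLE(\kappa)$ in $\H$ from $0$ to $\infty$, and let $C=C(\gamma)$ and $D=D(\gamma)$.
\begin{enumerate}
\item\label{p:empty} If $\kappa\ge4$, then $C$ and $D$ are almost surely empty.
\item\label{p:equal} If $0<\kappa<4$, there is a constant $d(\kappa)$ with $\hd C=\hd D=d(\kappa)$ almost surely.
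\item\label{p:bound} For $0<\kappa<4$ we have $d(\kappa)\ge d_*(\kappa)$. In particular $d(\kappa)>1/4$ on this whole range, and $d(\kappa)>3/4$ for $\kappa<8/3$.
\end{enumerate}
\end{theorem}

Thus bridge points exist precisely when $\kappa<4$. Part \eqref{p:empty} is the observation from \cite{AD} mentioned above. Part \eqref{p:equal} proves the conjectured equality of dimensions, and part \eqref{p:bound} disproves the conjectured continuity. The bound is sharp at $\kappa=8/3$. At $\kappa=2$, where the earlier bound is zero, it equals $(3-\sqrt2)/2\approx0.79$. We do not find the exact value of $d(\kappa)$ for $\kappa\ne8/3$.

The jump at $\kappa=4$ has a global cause: from that value on, the distant future of the curve returns to every height. Locally, bridge points persist. Let $T_y$ be the first time that $\gamma$ reaches height $y$.

\begin{theorem}\label{local}
For $0<\kappa<6$, almost surely
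\[
\sup_{y\in\mathbb{Q},\,y>0}\hd D(\gamma[0,T_y])\ge d_*(\kappa)>0 .
\]
\end{theorem}

The proofs compare the past and the future of the curve near a small ball with two independent curves in opposite half planes. The interaction between them is a loop term, whose sign is that of the central charge. For $\kappa\le8/3$ we bound it by the loop terms of two mirror-symmetric configurations, using a form of reflection positivity. The symmetric terms are explicit, by a computation equivalent to the one behind the exponent $c/16$ of Qian and Werner \cite{QW}. For $\kappa>8/3$ the interaction can be discarded. What remains is estimated from the fact that the curve must reach each line somewhere for the first time. A branching argument then turns the one-point estimate into a dimension bound. Its last step uses random thinning, as in Hawkes \cite{Haw} and Lyons \cite{Lyo}.

Related questions have been studied for planar Brownian motion, which has no cut lines \cite{BB} and whose exceptional points of other shapes are treated in \cite{Bef}. The bridge decomposition is applied to self-avoiding walks in a strip in \cite{DGKLP}.

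Section \ref{prelim} collects background. Section \ref{reflect} proves the two facts about reflected loops. Section \ref{half} estimates one curve in a half plane, and Section \ref{thread} joins two such curves. The theorems are proved in Section \ref{dimension}, and Section \ref{open} lists some questions.

\section{SLE and Brownian Loops}\label{prelim}

Unless stated otherwise $\kappa\in(0,6)$ is fixed, and
\[
h=\frac{6-\kappa}{2\kappa}>0,\qquad \cc=(3\kappa-8)h .
\]
We write $\P_{\Omega,a,b}$ for the law of $\SLE(\kappa)$ from $a$ to $b$ in a simply connected domain $\Omega$. If $\eta$ is an initial segment, $\Omega\setminus\eta$ means the remaining component that is adjacent to the target.

The Poisson kernels $H_\Omega(w,b)$ and $H_\Omega(a,b)$ are the normal derivatives of the Green's function $G_\Omega$ in one and in both variables. At a rough prime end they are computed in a conformal chart, and our formulas do not depend on the chart.

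Let $m_\Omega(A,A')$ be the Brownian loop measure \cite{LW} of the loops in $\Omega$ that meet both $A$ and $A'$. It is conformally invariant. We normalize it so that, for a Loewner curve $\eta$ with flow $g_t$ and driving function $W_t$, and a hull $A$ disjoint from $\eta$,
\begin{equation}\label{schwarz}
\partial_t\, m_\H(\eta[0,t],A)=-\tfrac13 S\phi_t(W_t).
\end{equation}
Here $\phi_t$ maps $\H\setminus g_t(A)$ onto $\H$ and $S$ is the Schwarzian derivative.

We use the following known facts.

\begin{itemize}
\item[(S1)] \textit{Reversibility} \cite{Zha,MS3}. The reversal of $\P_{\Omega,a,b}$ is $\P_{\Omega,b,a}$. Hence, if the curve is explored from both ends up to stopping times, the unexplored part is an SLE in the remaining domain.

\item[(S2)] \textit{Change of domain} (\cite[Section 5]{LSW}, \cite[Section 2]{Dub}, \cite{Law}). Let $\Omega'\subset\Omega$ agree near $a$. Stop the curve $\eta$ when it leaves a simply connected neighbourhood of $a$ that is bounded away from $\Omega\setminus\Omega'$, $b$ and $b'$, and let $p$ be its tip. Then
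\[
\frac{d\P_{\Omega,a,b}}{d\P_{\Omega',a,b'}}(\eta)=
\left(\frac{H_{\Omega\setminus\eta}(p,b)\,H_{\Omega'}(a,b')}{H_{\Omega'\setminus\eta}(p,b')\,H_\Omega(a,b)}\right)^{h}
e^{-\frac{\cc}{2}m_\Omega(\eta,\Omega\setminus\Omega')}.
\]

\item[(S3)] \textit{Localization.} There is $K_0=K_0(\kappa)\ge2$ such that, if $a$ and $b$ are joined by a path in $\Omega\cap\overline B(z,r)$, then $\P_{\Omega,a,b}(\gamma\subset B(z,K_0r))\ge1/2$. This is the bound on unforced crossings, verified for $\SLE(\kappa)$ with $\kappa<8$ in \cite[Section 1]{KS}.

\item[(S4)] \textit{Support} (see \cite[Section 2]{MW}). If a simply connected subdomain $\Omega'\subset\Omega$ contains neighbourhoods of $a$ and $b$, then $\gamma$ avoids $\Omega\setminus\Omega'$ with positive probability.

\item[(S5)] \textit{Behaviour at infinity} \cite{RS,SZ}. In $\H$, almost surely $|\gamma(t)|\to\infty$. Moreover $\Im\gamma(t)\to\infty$ if $\kappa<4$, while $\liminf_{t\to\infty}\Im\gamma(t)=0$ for every $\kappa\ge4$.

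\item[(S6)] \textit{Several points} \cite[Theorem 1.1]{RZ}. Let $z_1,\dots,z_n\in\H$ be at distance at least $l$ from each other and from $\R$. For $r\le l$, the probability that $\gamma$ comes within $r$ of all of them is at most $C_n(r/l)^{n(1-\kappa/8)}$.
\end{itemize}

We also need two elementary lemmas.

\begin{lemma}\label{loops}
Let $K\ge1$ and $\delta>0$, and let $\Omega$ be simply connected with a boundary point in $\overline\D$. The loops in $\Omega$ that meet $B(0,K)$ and have diameter at least $\delta$ have total mass at most a constant $C(K,\delta)$.
\end{lemma}

\begin{proof}
Those contained in $B(0,4K)$ have finite mass even if the constraint to stay in $\Omega$ is dropped. Root each of the others at its point of largest modulus. By the bubble decomposition \cite{LW} and the Beurling estimate, those for which this modulus lies in $[2^jK,2^{j+1}K]$ have mass $O(2^{-j/2})$.
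\end{proof}

\begin{lemma}\label{tip}
Let $\Omega$ be simply connected, $B(w,r)\subset\Omega$ and $p\in\partial\Omega\cap\partial B(w,r)$. Identify $p$ with the prime end defined by the radius $[w,p)$, and let $\psi:\D\to\Omega$ be conformal with $\psi(0)=w$ and $\psi(1)=p$. For each $u\in(0,1/2]$ there is $s_0(u)>0$ such that, for some $s\in[s_0,1/2]$, the crosscut $\Gamma=\psi(\D\cap\partial B(1,s))$ lies in $B(p,ur)$.

Call $\psi(\D\cap B(1,s))$ the \emph{cap}. Let $v_1\ge0$ be bounded and harmonic in the cap, let $v_2>0$ be harmonic in $\Omega$, and suppose that both vanish on the part of $\partial\Omega$ bounding the cap. Then
\begin{equation}\label{bhp}
\frac{\partial_n v_1(p)}{\partial_n v_2(p)}\le C(u)\,\frac{\sup_\Gamma v_1}{v_2(w)}.
\end{equation}
\end{lemma}

\begin{proof}
Take $B(w,r)=\D$. The length-area inequality in the spherical metric gives $s\in[s_0,1/2]$ for which $\Gamma$ has spherical length $O(|\log s_0|^{-1/2})$. The crosscut meets the radius $[0,p)$, and its endpoints are outside $\D$. It is therefore close to $p$ when $s_0$ is small. As $t\uparrow1$, the maximum principle gives $v_1(\psi(t))\le C(s_0)(1-t)\sup_\Gamma v_1$, and Harnack's inequality gives $v_2(\psi(t))\ge\frac12(1-t)v_2(w)$.
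\end{proof}

\section{Reflecting the Loop Measure}\label{reflect}

Write $A^*$ for the mirror image of $A$ in $\R$.

\begin{lemma}\label{rp}
Let $U$ be a disc centred on $\R$. Let $A_+\subset\overline U\cap\H$ and $A_-\subset\overline U\cap(-\H)$ be compact. Then
\[
m_U(A_+\cup A_-,\R)\ge\tfrac12\, m_U(A_+\cup A_+^*,\R)+\tfrac12\, m_U(A_-\cup A_-^*,\R).
\]
\end{lemma}

\begin{proof}
All the loops involved have diameter bounded below, so the masses are finite. By decreasing approximation we may assume that $A_\pm$ are finite unions of closed squares, intersected with $\overline U$.

Consider simple random walk on $n^{-1}\Z^2$, killed on leaving $U$. For lattice points $x,y\in\R\cap U$, let $P(x,y)$ be the probability that the walk from $x$ makes its first return to $\R$ at $y$. Define $P_\pm$ in the same way, with additional killing on $A_\pm\cup A_\pm^*$. These matrices are symmetric and have spectral radius less than one. An excursion from $\R$ stays in one half plane, so the matrix for killing on $A_+\cup A_-$ is $\frac12(P_++P_-)$.

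The random walk loops that visit $\R$ and avoid the killing set have mass $-\log\det(I-P')$, where $P'$ is the corresponding matrix \cite[Chapter 9]{LL}. So the loops in $U$ that visit both $\R$ and $A_+\cup A_-$ have mass
\[
\log\det\left(I-\tfrac12(P_++P_-)\right)-\log\det(I-P).
\]
Concavity of $\log\det$ on positive definite matrices gives the inequality for random walk loops. Let $n\to\infty$ and use the convergence of macroscopic random walk loops to Brownian loops \cite{LT}.
\end{proof}

Let $\Omega_0=\C\setminus\{x\in\R:|x|\ge1\}$. For a curve $\eta$ in $\H$ started at $\infty$, let $g_t$ and $W_t$ be the Loewner flow and driving function of its image under $\zeta\mapsto-1/\zeta$. Put $L_t=g_t(-1)$ and $R_t=g_t(1)$. The next identity is a version of the one in \cite{QW} for reflected loops, and we include the short computation.

\begin{lemma}\label{sym}
If $\eta$ is a simple curve and $\eta_t=\eta[0,t]$, then
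\[
m_{\Omega_0}(\eta_t\cup\eta_t^*,\R)=-\frac18\log Q_t,\qquad Q_t=\frac{4g_t'(-1)g_t'(1)}{(R_t-L_t)^2}.
\]
\end{lemma}

\begin{proof}
After the inversion, $g_t$ extends by reflection and maps $\Omega_0\setminus(\eta_t\cup\eta_t^*)$ onto the complement of $[L_t,R_t]$ in the sphere. During a time $dt$ a small hull grows on each side of this segment at $W_t$. The new loops are those that meet one of these hulls and leave the half plane containing it. Those that meet both hulls have mass $o(dt)$.

The map $\phi(w)=\sqrt{(w-L_t)/(R_t-w)}$ takes the complement of the segment onto a half plane. By \eqref{schwarz} and the chain rule for Schwarzians, each hull contributes $\frac13S\phi(W_t)\,dt$. Now
\[
S\phi(W_t)=\frac38Y_t^2,\qquad Y_t=\frac1{W_t-L_t}+\frac1{R_t-W_t},
\]
so the mass grows at rate $Y_t^2/4$. The Loewner equation gives $\partial_t\log Q_t=-2Y_t^2$, and $Q_0=1$.
\end{proof}

\section{One Curve in a Half Plane}\label{half}

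For $0<\delta\le1/10$ and $0\le\epsilon<\delta$, let $U_\delta=B(0,4\delta)$ and
\[
V_\delta^\epsilon=\{\zeta\in\overline\H:|\zeta|>1/\delta\}\cup\{\zeta:|\Re\zeta|<\delta,\ \Im\zeta>\epsilon\}.
\]
The \textit{bottom} of $V_\delta^\epsilon$ is its horizontal side at height $\epsilon$. Let $\eta$ be an $\SLE(\kappa)$ in $\H$ from $\infty$ to $0$, stopped when it leaves $V_\delta^\epsilon$, and let $p$ be its tip. Given $k\ge1$, let $E_\epsilon$ be the event that $p$ is on the bottom and $|\Re p|\le k\epsilon$. Define
\[
\Lambda(\eta)=
\begin{cases}
\frac12\, m_{U_\delta}(\eta\cup\eta^*,\R), & \kappa\le8/3,\\
m_{U_\delta}(\eta,\R), & \kappa>8/3.
\end{cases}
\]

\begin{proposition}\label{one}
There is $k=k(\kappa)\ge1$ such that, for every $\delta\le1/10$ and all sufficiently small $\epsilon$,
\[
\E\left[e^{-\frac{\cc}{2}\Lambda(\eta)};E_\epsilon\right]\gtrsim\epsilon^{1-h-d_*/2}.
\]
The implicit constant depends only on $\kappa$ and $\delta$.
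\end{proposition}

It matters below that $k$ does not depend on $\delta$.

Both cases use the following observation. Suppose that $p$ is on the bottom, and put $w_0=p-i\epsilon/2$. The disc $B(w_0,\epsilon/2)$ lies in $\H\setminus\eta$, so Lemma \ref{tip} gives a crosscut $\Gamma\subset B(p,\epsilon/4)$ with both ends on $\eta$. The vertical segment from $w_0$ to $\R$ misses $\Gamma$, so the cap is bounded by $\Gamma$ and $\eta$ alone. Consequently,
\begin{equation}\label{sides}
\text{each side of $\eta$ has harmonic measure at least $c_0$ from $w_0$,}
\end{equation}
where $c_0>0$ is universal.

\begin{proof}[\textbf{Proof of Proposition \ref{one} for $\kappa>8/3$}]
We take $k=1$. Run an SLE in $\Omega_0$ from $i\infty$ to $-i\infty$. By (S4), with positive probability it reaches $\R$ before leaving $V_{\delta/2}^0$ in any other way. On that event it leaves $V^\epsilon_{\delta/2}$ through the bottom, for every small $\epsilon$. The bottom is covered by $O(1/\epsilon)$ intervals of length $2\epsilon$. So there is $x=x(\epsilon)\in[-\delta/2,\delta/2]$ such that the event
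\[
E'=\{\Im p=\epsilon,\ |\Re p-x|\le\epsilon\}
\]
has probability $\gtrsim\epsilon$ for the stopped curve $\eta$.

We compare this curve with an SLE in $\H$ from $\infty$ to $x$. Put
\[
v_1=H_{\Omega_0\setminus\eta}(\cdot,-i\infty),\qquad v_2=H_{\H\setminus\eta}(\cdot,x).
\]
The function $v_1$ is at most $H_{\Omega_0}(\cdot,-i\infty)$, which is bounded on $\H\cup\D$. The Beurling estimate therefore gives $v_1\lesssim\epsilon^{1/2}$ on $\Gamma$. On $E'$ the domain $\H\setminus\eta$ contains $(x-3\epsilon,x+3\epsilon)\times(0,\epsilon)$, so $v_2(w_0)\gtrsim1/\epsilon$. By \eqref{bhp},
\[
\frac{H_{\Omega_0\setminus\eta}(p,-i\infty)}{H_{\H\setminus\eta}(p,x)}\lesssim\epsilon^{3/2}.
\]
Since $x+U_\delta\subset\Omega_0$, we also have $m_{\Omega_0}(\eta,\R)\ge\Lambda(\eta-x)$. As $\cc>0$, (S2) gives
\[
\epsilon\lesssim\epsilon^{3h/2}\,\E_{\H,\infty,x}\left[e^{-\frac\cc2\Lambda(\eta-x)};E'\right].
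\]
Finally $V^\epsilon_{\delta/2}-x\subset V^\epsilon_\delta$, so on $E'$ the translated curve $\eta-x$ belongs to $E_\epsilon$. This proves the bound with exponent $1-3h/2$, which equals $1-h-d_*/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{one} for $\kappa\le8/3$}]
Set
\[
\omega=\tfrac12\sqrt{\kappa^2-6\kappa+16},\qquad \rho=\frac{\kappa-4+\omega}{2},\qquad \beta=\frac{\cc}{32}.
\]
Then $\beta=\rho(\rho+4-\kappa)/4\kappa$ and $\kappa/2-2<\rho\le0$. We use the notation of Lemma \ref{sym} and write $\tilde g(\zeta)=g(-1/\zeta)$. Quantities without a time index are evaluated when $\eta$ is stopped.

\medskip\noindent\textsc{Step 1: A change of measure.}
A loop in $\Omega_0$ that meets $\eta\cup\eta^*$ and $\R$, and leaves $U_\delta$, has diameter at least $\delta$. By Lemmas \ref{loops} and \ref{sym} we get $2\Lambda\ge-\frac18\log Q-O(1)$. Since $\cc\le0$, it follows that $e^{-\cc\Lambda/2}\gtrsim Q^\beta$.

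By \cite{SW}, weighting by the local martingale
\[
N_t=\big(g_t'(-1)g_t'(1)\big)^\beta\big((R_t-W_t)(W_t-L_t)\big)^{\rho/\kappa}(R_t-L_t)^{\rho^2/2\kappa}
\]
turns the inverted curve into an $\SLE(\kappa;\rho,\rho)$ with force points $\pm1$. Call its law $\P^*$. The martingale is bounded until $\eta$ is stopped.

On $E_\epsilon$ the inverted curve lies in $\overline B(0,1/\epsilon)$. Hence $R-L\lesssim1/\epsilon$ and $\Im\tilde g(i\epsilon/4)\gtrsim1/\epsilon$. Harnack's inequality gives $\Im\tilde g(w_0)\gtrsim1/\epsilon$, and then \eqref{sides} gives $R-W\asymp W-L\asymp1/\epsilon$. Therefore $Q^\beta\asymp\epsilon^\lambda N$ on $E_\epsilon$, where
\[
\lambda=\frac{2\rho}\kappa+2\beta+\frac{\rho^2}{2\kappa}=\frac{\rho(4+\omega)}{2\kappa}=\frac{\kappa+2+4\omega}{16}-h=1-h-\frac{d_*}2 .
\]
It remains to choose $k$ so that $\liminf_{\epsilon\to0}\P^*(E_\epsilon)>0$.

\medskip\noindent\textsc{Step 2: Staying in $V^0_\delta$.}
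Let $\mathcal S$ be the event that the unstopped curve stays in $V_\delta^0$ until it ends at $0$. We claim that $\P^*(\mathcal S)>0$.

The inversion takes the part of $\H$ outside $V_\delta^0$ to a bounded set $A$ at positive distance from the imaginary axis. For the zero driving function $g_t(w)=\sqrt{w^2+4t}$. In that case $g_t(A)$ lies within $O(t^{-1/2})$ of $\{L_t,R_t\}$, while $R_t-W_t=W_t-L_t\to\infty$. The law of $W$ under $\P^*$ is locally equivalent to that of $\sqrt\kappa$ times a Brownian motion. So for any $u>0$, with positive probability the curve avoids $A$ up to a time at which $R_t-W_t=W_t-L_t$ and $g_t(A)$ is within $u(R_t-L_t)$ of $\{L_t,R_t\}$. (A small final oscillation of $W$ produces the equality.) Since $\rho>\kappa/2-2$, an $\SLE(\kappa;\rho,\rho)$ almost surely stays at positive distance from its force points \cite{MS1}. The claim follows from the Markov property and scaling, on taking $u$ small.

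By martingale convergence there are a deterministic $t$ and an event $\mathcal A\in\F_t$ of positive probability on which $\P^*(\mathcal S\mid\F_t)\ge3/4$. On $\mathcal S$ the curve leaves $V^\epsilon_\delta$ through the bottom.

\medskip\noindent\textsc{Step 3: The exit point.}
Fix an integer $j$ with $4\le|j|\le\delta/\epsilon$. We bound the probability that $p$ is on the bottom with $|\Re p-j\epsilon|\le\epsilon$, using a boundary martingale as in \cite{SZ,MW}. By symmetry assume that $x=-1/(j\epsilon)$ is positive. Put
\[
\nu=-4-\omega,\qquad \mu=\frac{\nu\rho}{2\kappa}\ge0,\qquad \alpha=\frac{(4+\omega)(\kappa+\omega)}{4\kappa}>1,
\]
so that $\alpha+\nu/\kappa+\mu=0$. Adding a force point of weight $\nu$ at $x$ in the formula of \cite{SW} shows that
\[
O_t=g_t'(x)^\alpha\,(g_t(x)-W_t)^{\nu/\kappa}\big((g_t(x)-R_t)(g_t(x)-L_t)\big)^{\mu}
\]
is a positive local martingale under $\P^*$.

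Suppose that the curve exits as described, and let $\Delta=\epsilon x^2g'(x)$. The map $\tilde g$ extends univalently to $\{|\Im\zeta|<\epsilon,\ |\zeta-j\epsilon|<3\epsilon\}$, where it omits the value $R$. Koebe's theorems give
\[
\Im\tilde g(w_0)\asymp|\tilde g(w_0)-g(x)|\asymp\Delta\lesssim g(x)-R .
\]
By \eqref{sides}, $|\tilde g(w_0)-W|\lesssim\Im\tilde g(w_0)$. Hence $g(x)-R\asymp g(x)-W\asymp\Delta$. Also $g_t(x)-L_t$ increases with $t$. At the exit time we therefore have
\[
O\gtrsim(\epsilon x^2)^{-\alpha}x^{\mu},
\]
with a constant depending only on $\kappa$.

Now condition on $\F_t$, on the event $\mathcal A$. For small $\epsilon$ the exit occurs after time $t$. There is a finite $\F_t$-measurable $x_1$ such that $O_t\le2x^{\mu-\alpha}$ for $x\ge x_1$, and $O_t$ is bounded for $1/\delta\le x\le x_1$. By the supermartingale inequality, each $j$ with $x\ge x_1$ has conditional probability at most $C(\kappa)(\epsilon x)^\alpha=C(\kappa)|j|^{-\alpha}$. The other values of $j$ contribute $O(\epsilon^{\alpha-1})$ in total.

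Choose $k\ge4$ with $C(\kappa)\sum_{|j|\ge k}|j|^{-\alpha}\le1/4$. This choice depends only on $\kappa$. Then $\liminf_{\epsilon\to0}\P^*(E_\epsilon\mid\F_t)\ge1/2$ on $\mathcal A$, and Fatou's lemma finishes the proof.
\end{proof}

\section{Threading a Small Ball}\label{thread}

Fix $k$ as in Proposition \ref{one} and put $\theta=1/(6k+6)$. For $B=B(z,r)$ write $KB=B(z,Kr)$.

\begin{definition}
A triple $(\Omega,a,b)$ is \textit{admissible} if $\Omega$ is simply connected and contains $\D\cup\{|\Im w|<\theta\}$, and $a,b\in\partial\Omega\cap\partial\D$ satisfy $\Im a\le-\theta$ and $\Im b\ge\theta$.

Suppose that a curve $\gamma$ meets $\overline B$, where $B=B(z,r)$, and let $s_B$ and $t_B$ be the first and last times it does so. We say that $\gamma$ \textit{$K$-threads} $B$ if
\begin{itemize}
\item $\Im\gamma\le\Im z-\theta r$ up to time $s_B$,
\item $\gamma[s_B,t_B]\subset KB$,
\item $\Im\gamma\ge\Im z+\theta r$ from time $t_B$ on.
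\end{itemize}
\end{definition}

\begin{proposition}\label{point}
There are $K\ge K_0$ and $c_1,r_1>0$, depending only on $\kappa$, such that for every admissible triple, every $|z|\le\theta/4$ and every $r\le r_1$,
\[
\P_{\Omega,a,b}\big(\gamma\subset K\D\text{ and $\gamma$ $K$-threads }B(z,r)\big)\ge c_1r^{2-d_*}.
\]
\end{proposition}

\begin{proof}
All constants in this proof depend only on $\kappa$. Write $a_-=a$, $a_+=b$ and $B=B(z,r)$. Let $\epsilon=2\theta r=r/(3k+3)$.

\medskip\noindent\textsc{Step 1: Coordinates.}
The horizontal line $\ell$ through $z$ cuts $\Omega$ into simply connected domains $\Omega_-$ and $\Omega_+$. Let $f_\pm:\H\to\Omega_\pm$ be conformal, with $f_\pm(\infty)=a_\pm$, $f_\pm(0)=z$ and $f_\pm'(0)=\pm1$. Their inverses extend by reflection to $U=B(z,\theta/2)$.

Apply Lemma \ref{tip} in $\Omega_\pm$ at $a_\pm$, with the disc of radius $\theta/4$ centred at $w_\pm=(1-\theta/4)a_\pm$. We get crosscuts $\Gamma_\pm\subset B(a_\pm,\theta/4K_0)$. The strip $\{|\Im w|<3\theta/4\}$ is joined to $w_\pm$ without crossing them, so it is disjoint from the two caps.

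The points $f_\pm^{-1}(w_\pm)$ lie in a fixed compact subset of $\H$. Indeed, $w_\pm$ is at bounded hyperbolic distance in $\Omega_\pm$ from $z\pm i\theta/8$, whose preimage is controlled by Koebe's theorems. We can therefore fix $\delta\le1/10$ such that:
\begin{itemize}
\item[(a)] $f_\pm(U_\delta)\subset U$, and on $U_\delta$ we have $|f_\pm(\zeta)-z|\le2|\zeta|$ and $|\Im(f_\pm(\zeta)-z)|\ge|\Im\zeta|/2$;
\item[(b)] $f_\pm$ maps $\H\cap\{|\zeta|>1/\delta\}$ into the cap at $a_\pm$.
\end{itemize}
The set $V_\delta^0\cap\{2\delta\le|\zeta|\le1/\delta\}$ is relatively compact in $\H$. By distortion, we can then fix $K\ge K_0$ such that:
\begin{itemize}
\item[(c)] $f_\pm(V^0_\delta\setminus B(0,2\delta))$ is at distance $\gtrsim1$ from $\ell$, and the part of $f_\pm(V_\delta^0)$ outside the cap lies in $K\D$.
\end{itemize}
For small $r$ it follows that $f_\pm(V_\delta^\epsilon)$ is at distance at least $\epsilon/2=\theta r$ from $\ell$.

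\medskip\noindent\textsc{Step 2: The two ends.}
Let $\eta_-$ be $\gamma$ stopped on leaving $f_-(V_\delta^\epsilon)$. Let $\eta_+$ be the reversal of the remainder, stopped on leaving $f_+(V^\epsilon_\delta)$. Denote their tips by $p_\pm$, and write $\Omega'=\Omega\setminus(\eta_-\cup\eta_+)$.

Apply (S2) to $\eta_-$, and then to $\eta_+$ in $\Omega\setminus\eta_-$. With respect to $\P_{\Omega_-,a,z}\otimes\P_{\Omega_+,b,z}$, the pair has density
\begin{equation}\label{density}
\left(\frac{H_{\Omega'}(p_-,p_+)}{H_{\Omega_-\setminus\eta_-}(p_-,z)H_{\Omega_+\setminus\eta_+}(p_+,z)}\cdot
\frac{H_{\Omega_-}(a,z)H_{\Omega_+}(b,z)}{H_\Omega(a,b)}\right)^{h}e^{-\frac\cc2m},
\end{equation}
where $m=m_\Omega(\eta_-\cup\eta_+,\ell)$. We bound the three factors in turn.

Splitting a Brownian path at its first and last visits to $\ell$ gives, up to a constant factor,
\[
H_{\Omega'}(p_-,p_+)=\iint_{\ell\times\ell}H_{\Omega_-\setminus\eta_-}(p_-,x)\,G_{\Omega'}(x,x')\,H_{\Omega_+\setminus\eta_+}(p_+,x')\,|dx|\,|dx'| .
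\]
Restrict the integral to $x,x'\in B(z,\epsilon/8)$. The curves avoid $B(z,\epsilon/2)$, so $G_{\Omega'}(x,x')\gtrsim1$ there. By reflection and distortion, the two Poisson kernels are comparable to their values at $z$. The first ratio in \eqref{density} is thus $\gtrsim\epsilon^2$.

For the second ratio we use \eqref{bhp} twice, with $v_2=H_{\Omega_\pm}(\cdot,z)$, which is $\gtrsim1$ at $w_\pm$. This gives
\begin{align*}
H_\Omega(a,b)&\lesssim H_{\Omega_-}(a,z)\sup_{w\in\Gamma_-}H_\Omega(w,b)\\
&\lesssim H_{\Omega_-}(a,z)H_{\Omega_+}(b,z)\sup_{w\in\Gamma_-,\,w'\in\Gamma_+}G_\Omega(w,w').
\end{align*}
The last supremum is bounded, since $|w-w'|\ge\theta$ and $w$ is within distance $1$ of $\partial\Omega$. So the second ratio is $\gtrsim1$.

For the loop term, put $\Lambda_\pm=\Lambda(f_\pm^{-1}(\eta_\pm))$. If $\kappa\le8/3$, keep only the loops in $U$ and apply Lemma \ref{rp} across $\ell$. By (a) and conformal invariance, $m\ge\Lambda_-+\Lambda_+$.

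If $\kappa>8/3$, start from $m\le m_\Omega(\eta_-,\ell)+m_\Omega(\eta_+,\ell)$. Consider a loop that meets $\eta_\pm$ and $\ell$ and leaves $f_\pm(U_\delta)$. By (a) and (c) it has diameter $\gtrsim1$. It also meets $K\D$, either at a point of $\eta_\pm$ or on its way through $\Gamma_\pm$. Lemma \ref{loops} gives $m\le\Lambda_-+\Lambda_++O(1)$.

In both cases the sign of $\cc$ yields $e^{-\cc m/2}\gtrsim e^{-\cc\Lambda_-/2}e^{-\cc\Lambda_+/2}$. Proposition \ref{one} now shows that
\begin{equation}\label{both}
\P_{\Omega,a,b}\big(f_\pm^{-1}(\eta_\pm)\in E_\epsilon\text{ for both signs}\big)\gtrsim\epsilon^{2h}\big(\epsilon^{1-h-d_*/2}\big)^2\asymp r^{2-d_*}.
\end{equation}

\medskip\noindent\textsc{Step 3: Localization.}
On the event in \eqref{both} the tips $p_\pm$ lie in $B$, by (a). So the part of $\gamma$ before $s_B$ lies in $f_-(V_\delta^\epsilon)$, and the part after $t_B$ lies in $f_+(V^\epsilon_\delta)$. Condition on these two parts only. Their tips are joined by a chord of $B$, so by (S1) and (S3) the middle part stays in $K_0B$ with probability at least $1/2$.

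Let $\sigma$ be the last visit to $\Gamma_-$, and $\tau$ the next visit to $\Gamma_+$. The arc $\gamma[\sigma,\tau]$ does not enter the caps. By (c), we have shown that with probability $\gtrsim r^{2-d_*}$ this arc lies in $K\D$ and $K$-threads $B$.

That event is determined by the curve after $\sigma$. Given this part, $a$ is joined to $\gamma(\sigma)$ inside $\overline B(a,\theta/4K_0)$ by following the radius and then $\Gamma_-$. By (S1) and (S3), with conditional probability at least $1/2$ we have $\gamma[0,\sigma]\subset B(a,\theta/4)$. Thus, with probability $\gtrsim r^{2-d_*}$, the curve stopped at its first visit to $\Gamma_+$ lies in $K\D$ and $K$-threads $B$. Given this stopped curve, (S3) keeps the remainder in $B(b,\theta/4)$ with probability at least $1/2$. This completes the proof.
\end{proof}

\section{The Dimension of Bridge Points and Heights}\label{dimension}

Fix $K$ as in Proposition \ref{point}, and say ``threads'' for ``$K$-threads''. Once a ball is threaded, the curve between its first and last visits lives in an admissible triple, up to translation and scaling. This allows us to iterate.

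\begin{proposition}\label{tree}
Let $(\Omega,a,b)$ be admissible and $0<d<d_*$. With positive probability, the bridge points of $\gamma$ in $B(0,\theta/2)$ have dimension at least $d$.
\end{proposition}

\begin{proof}
For small $q>0$ let $\mathcal I=\{w\in3Kq\Z^2:|w|\le\theta/4\}$. We build a tree of balls with root $\D$, in which the children of $B(z,r)$ are the balls $B(z+rw,qr)$ with $w\in\mathcal I$. Take $q\le r_1$ so small that the $K$-fold dilates of the children lie in $B(z,\theta r/2)$ and
\begin{equation}\label{mean}
q^d\,|\mathcal I|\,c_1q^{2-d_*}\ge2 .
\end{equation}
This is possible because $|\mathcal I|\asymp q^{-2}$.

Let $F$ be the set of limit points of the infinite branches all of whose balls are threaded. If $\zeta\in F$, the horizontal line through $\zeta$ meets $\gamma$, and it does so only inside $KB$, for every ball $B$ of the branch. Hence $\zeta$ is a bridge point.

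Independently of $\gamma$ and of each other, retain the balls other than the root with probability $q^d$. A ball is \textit{alive} if it and all its ancestors are threaded and retained. The root is alive with probability at least $1/2$, by (S3). Let $Z_n$ be the number of living balls in generation $n$, and let $N_B$ be the number of living children of $B$.

Suppose that $B$ is alive. We claim that replacing $\gamma[s_B,t_B]$ by another possible middle part inside $KB$ changes the status of no ball except the strict descendants of $B$. For an ancestor this is clear, since $KB$ lies inside it. Any other ball $B'$ is equal to or descends from a sibling $A'$ of some ball $A$ on the branch leading to $B$, possibly $A=B$. There are two cases.
\begin{itemize}
\item The centres of $A$ and $A'$ have the same height. The line through them meets $\gamma$ only in $KA$, which is disjoint from $KA'$. So $A'$ is not threaded, before or after the replacement.
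\item The heights differ, and hence differ by at least $3K$ times the common radius. Say $A'$ is higher. The whole curve up to time $t_A$ then lies below $KA'$. The replaced part comes before the first visit to $A'$, and it satisfies the height constraint for $A'$ and all its descendants automatically. The case of a lower $A'$ is symmetric.
\end{itemize}
This proves the claim.

Condition on $B$ being alive, on the curve outside $[s_B,t_B]$, and on all retention variables except those of the children of $B$. By (S1), the middle part is an SLE in a rescaled admissible triple, conditioned to stay in $KB$. A child threaded by the middle part is threaded by $\gamma$. Proposition \ref{point} and \eqref{mean} show that $N_B$ has conditional mean at least $2$. Put $\xi=1-|\mathcal I|^{-2}$. Since $N_B\le|\mathcal I|$,
\[
\xi^{N_B}\le1-N_B(1-\xi)+\tfrac12(1-\xi),
\]
so the conditional mean of $\xi^{N_B}$ is at most $\xi$.

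If $B$ is in generation $n$, the claim shows that this conditioning determines the status of all balls up to generation $n$, and the numbers $N_{B'}$ for the other balls $B'$ of generation $n$. Treating the living balls one at a time, we find that $\xi^{Z_n}$ is a supermartingale. Given that the root is alive, extinction therefore has probability at most $\xi<1$. So with positive probability there is an infinite living branch.

Finally, condition on $\gamma$ and suppose that $\hd F<d$. A set of diameter at most $q^n$ meets at most one ball of generation $n$. Hence $F$ can be covered by balls of the tree whose radii $r_i$ make $\sum r_i^d$ as small as we like. A ball of radius $r_i$ is retained together with its ancestors with probability $r_i^d$. So almost surely there is no infinite living branch. It follows that $\hd F\ge d$ with positive probability.
\end{proof}

From now on $\gamma$ is an $\SLE(\kappa)$ in $\H$ from $0$ to $\infty$.

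\begin{lemma}\label{holder}
Almost surely $\hd C(\gamma')=\hd D(\gamma')$, simultaneously for $\gamma'=\gamma$ and for all initial segments $\gamma'$ of $\gamma$.
\end{lemma}

\begin{proof}
Since $D$ is a projection of $C$, we need only bound $\hd C$ from above. Fix a compact set $X\subset\H$ and $u\in(0,1)$. Suppose that $z,z'\in X$ are bridge points of $\gamma'$ with
\[
|\Im(z-z')|\le\epsilon,\qquad|\Re(z-z')|\ge\epsilon^u .
\]
An arc of $\gamma'$ crosses the horizontal strip between them, and its endpoints must be $z$ and $z'$. Let $z_0$ be a point of $\epsilon\Z^2$ nearest to $z$, and fix $n$. For small $\epsilon$ and one choice of sign, the arc passes within $2\epsilon$ of each of the points $z_0\pm j\epsilon^u/2n$, $1\le j\le n$.

By (S6) and a union bound over $z_0$, this has probability $O(\epsilon^{n(1-u)(1-\kappa/8)-2})$. Take $n$ large and apply the Borel-Cantelli lemma along $\epsilon=2^{-i}$. Almost surely, the inverse of the projection $\Im$ on $C(\gamma')\cap X$ is then H\"older continuous with exponent $u$. Hence $\hd(C(\gamma')\cap X)\le\hd D(\gamma')/u$. Let $u\uparrow1$ and $X\uparrow\H$ along sequences.
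\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{local}}]
The strip $\{0<\Im w<2\}$ with marked points $0$ and $2i$ is a translate of an admissible triple. By Proposition \ref{tree}, for $d<d_*$ an SLE in this strip has, with positive probability, a set of bridge points of dimension at least $d$ below height $5/4$. These are also bridge points of the curve stopped at $T=T_{3/2}$. By (S2), the law of the stopped curve is absolutely continuous with respect to that of $\gamma[0,T]$. So
\begin{equation}\label{positive}
\P\big(\hd\big(C(\gamma[0,T])\cap\{\Im w<5/4\}\big)\ge d\big)>0 .
\end{equation}
The supremum in the theorem is unchanged by the scaling $W_t\mapsto W_{4t}/2$, which is ergodic for Wiener measure. It is therefore almost surely constant. By \eqref{positive} and Lemma \ref{holder}, it is at least $d$ for every $d<d_*$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, parts \eqref{p:empty} and \eqref{p:equal}}]
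For every $\kappa$, scale invariance forces $\sup_t\Im\gamma(t)=\infty$. If $\kappa\ge4$, then (S5) shows that $\gamma$ meets every horizontal line in $\H$ in an unbounded set, which proves part \eqref{p:empty}. For $\kappa<4$, the dimension of $C$ is invariant under the same ergodic scaling, so it is almost surely constant. Lemma \ref{holder} gives part \eqref{p:equal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, part \eqref{p:bound}}]
By \eqref{positive} and part \eqref{p:equal}, it is enough to show that, given $\gamma[0,T]$, the rest of the curve stays above height $5/4$ with positive probability.

Since $\kappa<4$, (S5) lets us choose $N$ with $\gamma[0,T]\subset B(0,N)$ such that, with positive conditional probability, the curve stays above height $2$ after its last visit to $\overline B(0,N)$. Condition on such a final part as well. The unexplored part is an SLE in the remaining domain. Its endpoints can be joined above height $5/4$, by going vertically from $\gamma(T)$ to $\partial B(0,N)$ and then along this circle. Apply (S4) to the component of the remaining domain above height $5/4$ that contains this path. This proves that $d(\kappa)\ge d_*(\kappa)$.

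For the last assertions, note that $(6-\kappa)/2\kappa>1/4$ when $\kappa<4$. The first expression in \eqref{dstar} equals $3/4$ at $\kappa=8/3$, and it exceeds $3/4$ exactly when $3\kappa^2<8\kappa$.
\end{proof}

\section{Open Questions}\label{open}

\begin{question}
What is $d(\kappa)$? Is it decreasing, and does it tend to $1$ as $\kappa\to0$?
\end{question}

Theorem \ref{main} and \cite{AD} give $d(\kappa)>d(8/3)$ for $\kappa<8/3$, which is one instance of the conjectured monotonicity. We do not expect the bound $d_*$ to be sharp away from $8/3$.

\begin{question}
Is the first expression in \eqref{dstar} an upper bound for $d(\kappa)$ when $8/3<\kappa<4$?
\end{question}

When $\cc>0$, Lemma \ref{rp} bounds the loop factor in \eqref{density} from above, which suggests a positive answer. A proof would have to control the bridge points near which the past or the future comes very close to the bridge line.

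\begin{question}
Can an initial segment of $\SLE(\kappa)$ have a bridge point below its maximal height when $\kappa\ge6$?
\end{question}

Both expressions in \eqref{dstar} vanish at $\kappa=6$. This agrees with the absence of bridge points for the Brownian excursion \cite{AD}, and we expect the range in Theorem \ref{local} to be optimal.

\begin{thebibliography}{DGKLP11}

\bibitem[AD10]{AD} T. Alberts and H. Duminil-Copin. Bridge decomposition of restriction measures. \textit{J. Stat. Phys.}, 140:467--493, 2010.

\bibitem[BB99]{BB} R. F. Bass and K. Burdzy. Cutting Brownian paths. \textit{Mem. Amer. Math. Soc.}, 137(657), 1999.

\bibitem[Bef03]{Bef} V. Beffara. On conformally invariant subsets of the planar Brownian curve. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.}, 39:793--821, 2003.

\bibitem[Dub09]{Dub} J. Dub\'edat. Duality of Schramm-Loewner evolutions. \textit{Ann. Sci. \'Ec. Norm. Sup\'er.}, 42:697--724, 2009.

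\bibitem[DGKLP11]{DGKLP} B. Dyhr, M. Gilbert, T. Kennedy, G. F. Lawler and S. Passon. The self-avoiding walk spanning a strip. \textit{J. Stat. Phys.}, 144:1--22, 2011.

\bibitem[Haw81]{Haw} J. Hawkes. Trees generated by a simple branching process. \textit{J. London Math. Soc.}, 24:373--384, 1981.

\bibitem[Kes63]{Kes} H. Kesten. On the number of self-avoiding walks. \textit{J. Math. Phys.}, 4:960--969, 1963.

\bibitem[KS17]{KS} A. Kemppainen and S. Smirnov. Random curves, scaling limits and Loewner evolutions. \textit{Ann. Probab.}, 45:698--779, 2017.

\bibitem[Law09]{Law} G. F. Lawler. Partition functions, loop measure, and versions of SLE. \textit{J. Stat. Phys.}, 134:813--837, 2009.

\bibitem[LL10]{LL} G. F. Lawler and V. Limic. \textit{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem[LSW03]{LSW} G. F. Lawler, O. Schramm and W. Werner. Conformal restriction: the chordal case. \textit{J. Amer. Math. Soc.}, 16:917--955, 2003.

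\bibitem[LT07]{LT} G. F. Lawler and J. A. Trujillo Ferreras. Random walk loop soup. \textit{Trans. Amer. Math. Soc.}, 359:767--787, 2007.

\bibitem[LW04]{LW} G. F. Lawler and W. Werner. The Brownian loop soup. \textit{Probab. Theory Related Fields}, 128:565--588, 2004.

\bibitem[Lyo90]{Lyo} R. Lyons. Random walks and percolation on trees. \textit{Ann. Probab.}, 18:931--958, 1990.

\bibitem[MS16a]{MS1} J. Miller and S. Sheffield. Imaginary geometry I: interacting SLEs. \textit{Probab. Theory Related Fields}, 164:553--705, 2016.

\bibitem[MS16b]{MS3} J. Miller and S. Sheffield. Imaginary geometry III: reversibility of $\SLE_\kappa$ for $\kappa\in(4,8)$. \textit{Ann. of Math.}, 184:455--486, 2016.

\bibitem[MW17]{MW} J. Miller and H. Wu. Intersections of SLE paths: the double and cut point dimension of SLE. \textit{Probab. Theory Related Fields}, 167:45--105, 2017.

\bibitem[QW18]{QW} W. Qian and W. Werner. Coupling the Gaussian free fields with free and with zero boundary conditions via common level lines. \textit{Comm. Math. Phys.}, 361:53--80, 2018.

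\bibitem[RS05]{RS} S. Rohde and O. Schramm. Basic properties of SLE. \textit{Ann. of Math.}, 161:883--924, 2005.

\bibitem[RZ17]{RZ} M. A. Rezaei and D. Zhan. Higher moments of the natural parameterization for SLE curves. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.}, 53:182--199, 2017.

\bibitem[SW05]{SW} O. Schramm and D. B. Wilson. SLE coordinate changes. \textit{New York J. Math.}, 11:659--669, 2005.

\bibitem[SZ10]{SZ} O. Schramm and W. Zhou. Boundary proximity of SLE. \textit{Probab. Theory Related Fields}, 146:435--450, 2010.

\bibitem[Zha08]{Zha} D. Zhan. Reversibility of chordal SLE. \textit{Ann. Probab.}, 36:1472--1494, 2008.

\end{thebibliography}

\end{document}
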